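\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\To}{\mathsf T^{\mathsf{out}}}
\newcommand{\Line}{\mathsf{Line}}
\newcommand{\Cycle}{\mathsf{Cycle}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cro}[1]{\llbracket #1\rrbracket}

\title{Invariant Markov laws of interacting particle systems:\\ the critical length of the cycle, and kernels with zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a translation invariant particle system on $\Z$ whose jumps involve $L\ge2$ consecutive sites, and a Markov law with memory $m\ge1$. For a finite alphabet and a positive kernel, Fredes and Marckert proved that this law is invariant if and only if the associated Gibbs measure is invariant on the cycle of length $4m+2L-1$. We show that any one cycle of length at least $\max(2m+2L-1,\,4m+1)$ suffices, and that the cycle of length $2m+2L-2$ does not. The critical length is therefore exactly $2m+2L-1$ whenever $L>m$. For nearest neighbour dynamics and ordinary Markov chains it is $5$ rather than $7$. The gain comes from the sign of the jump rates.

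We also remove the hypotheses on the kernel and on the alphabet. A stationary Markov law solves all the balance equations as soon as it solves those of the words of length $2m+L$, and this length is optimal for all $m$ and $L$.
\end{abstract}

\section{Introduction}

\subsection*{Some notation}
We write $\cro{a,b}$ for the set of integers between $a$ and $b$, and $\eta(I)$ or $\eta\cro{a,b}$ for restrictions of a configuration. The \emph{ends} of a finite non-empty set $S\subset\Z$ are $\min S$ and $\max S$, and its \emph{span} is $|S|=\max S-\min S+1$. The alphabet $E$ is finite or countable, and one of its letters is called $0$. Throughout,
\[
m\ge1,\qquad L\ge2,\qquad s=2m+L.
\]
If $\omega\in E^s$, then $\hat\omega$ is the word formed by its $L$ central letters, and $\omega^u$ is obtained by replacing these letters by $u\in E^L$.

\subsection{Models and presentation of results}

We use the setting of Fredes and Marckert \cite{FM}.

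\begin{defi}
A \emph{jump rate matrix} (JRM) with range $L$ is a matrix $\T=(\T_{u,v})_{u,v\in E^L}$ with non-negative entries and zero diagonal. We set $\To_u=\sum_v\T_{u,v}$.
\end{defi}

In each window $I_t=\cro{t+m+1,t+m+L}$, the word $u$ turns into $v$ at rate $\T_{u,v}$. The generator is $G=\sum_{t\in\Z}G_t$, with
\[
G_tf(\eta)=\sum_v\T_{\eta(I_t),v}\big(f(\eta^{t,v})-f(\eta)\big),
\]
where $\eta^{t,v}$ equals $v$ on $I_t$ and $\eta$ elsewhere.

A \emph{Markov law with memory $m$} is a translation invariant probability measure $\mu$ on $E^\Z$ such that, for $n\ge m$,
\[
\mu(x\cro{1,n})=\mu(x\cro{1,m})\prod_{t=1}^{n-m}M(x\cro{t,t+m}).
\]
Its \emph{kernel} is $M(x\cro{0,m})=\mu(x\cro{0,m})/\mu(x\cro{0,m-1})$, with $0/0=0$. The balance of a word $x\in E^n$ is
\[
\Line_n(x)=\int G\mathbf 1_{\{\eta\cro{1,n}=x\}}\,d\mu .
\]
We call $\mu$ \emph{invariant on the line} if $\Line_n\equiv0$ for all $n$. For finite $E$ this is invariance under the Markov process \cite{Li}. For infinite $E$ it is the algebraic invariance of \cite{FM}. In that case we assume $\sum_u\mu(u)\To_u<\infty$, so that the balances are well defined.

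On the cycle $\Z/n\Z$, with $n\ge s$, the Gibbs weight of a configuration is $w_n(x)=\prod_tM(x\cro{t,t+m})$. Let $\Cycle_n(x)$ be the incoming minus the outgoing flow of $w_n$ at $x$, for the dynamics on the cycle. Thus $\Cycle_n\equiv0$ expresses the invariance of the Gibbs measure. The main tool of \cite{FM} is the function
\begin{equation}\label{eq:Z}
Z(\omega)=\sum_{u\in E^L}\T_{u,\hat\omega}\frac{\mu(\omega^u)}{\mu(\omega)}-\To_{\hat\omega},
\qquad \omega\in E^s,\ \mu(\omega)>0 .
\end{equation}
Put $Z_t(\eta)=Z(\eta\cro{t+1,t+s})$, and identify a configuration on the cycle with its periodic extension. Then
\begin{equation}\label{eq:cyc}
\Cycle_n(x)=w_n(x)\sum_{t=1}^nZ_t(x)\qquad\text{whenever }w_n(x)>0 .
\end{equation}

Any positive function on $E^{m+1}$, with $E$ finite, becomes a positive kernel after the Perron--Frobenius normalisation. This changes neither $Z$ nor the Gibbs measures on cycles. We may therefore specify a positive kernel by unnormalised weights, and exchange left and right freely.

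\paragraph{The results.}
The main theorem of \cite{FM} assumes that $E$ is finite and $M>0$. It states that invariance on the line is equivalent to $\Cycle_{4m+2L-1}\equiv0$, and also to $Z$ being a coboundary. We strengthen it in two directions.
\begin{itemize}
\item The length $4m+2L-1$ is lowered by $2\min(m,L-1)$ (Theorem \ref{th:cycle}). The new length is optimal whenever $L>m$, hence for every range when $m=1$.
\item The coboundary criterion holds for every kernel and every countable alphabet, once a condition on the support is added. It is equivalent to the balance equations of the single length $2m+L$, which is optimal (Theorem \ref{th:line}).
\end{itemize}

\subsection{Some pointers to related papers}

In the arXiv version of \cite{FM}, $7$ is presented as the critical length for $(m,L)=(1,2)$, and a Gr\"obner basis computation is reported according to which $6$ is not enough. Such a computation ignores the inequalities $\T_{u,v}\ge0$, on which our proof rests. The same paper introduces the support condition (LPC) used below, but considers a general treatment of kernels with zero entries to be probably impossible.

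The closest later result that we know is due to Garre Rubio, Moln\'ar, Schuch and Verstraete \cite{GMSV}. They consider an injective matrix product state, with injectivity length $\ell_0$, and a sum of translates of an operator of range $L$. If the state is an eigenvector on one cycle of length at least $2\ell_0+2L-1$, then it satisfies a local telescopic identity, of the kind used in the matrix ansatz \cite{DEHP}. For a generic positive kernel with memory $m$ one has $\ell_0=2m$, so their bound is again $4m+2L-1$. It holds for operators of any sign.

Irreversible dynamics with Gibbsian invariant measures are studied in \cite{Ku,Go,DG}. The wires of Section \ref{sec:ex1} are a variant of the totally asymmetric Ising dynamics found in \cite{Ku,Go}. The expansion into components of Section \ref{sec:proofcycle} is the M\"obius inversion familiar from the theory of Markov fields \cite{Gr}.

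\subsection{Main results}

\begin{theo}\label{th:cycle}
\begin{enumerate}
\item[(a)] Let $E$ be finite, $M>0$, and let $n$ be any integer with
\[
n\ \ge\ \max(2m+2L-1,\ 4m+1).
\]
Then $\mu$ is invariant on the line if and only if $\Cycle_n\equiv0$.
\item[(b)] For all $m\ge1$ and $L\ge2$ there are a finite alphabet, a positive kernel and a JRM such that $\Cycle_{2m+2L-2}\equiv0$ and $\mu$ is not invariant on the line.
\end{enumerate}
\end{theo}

Call \emph{critical length} the least $n^*(m,L)$ such that the equivalence in (a) holds for all $n\ge n^*(m,L)$ and all finite alphabets.

\begin{cor}
If $L>m$, then $n^*(m,L)=2m+2L-1$. In particular, a Markov chain with positive kernel is invariant for a nearest neighbour system on $\Z$ if and only if its Gibbs measure is invariant on $\Z/5\Z$.
\end{cor}

\begin{rem}[Key point]
For an arbitrary function of $s$ letters, the sum in \eqref{eq:cyc} separates all terms only when $n\ge2s-1=4m+2L-1$. On a shorter cycle, two different terms may land on the same sites and cancel. However, a term of $Z$ of span larger than $m+L$ is produced by jumps lying strictly between its two ends. It has a definite sign when the letters that jump are chosen extremally, and this prevents the cancellations.
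\end{rem}

\begin{rem}
For $2\le L\le m$ we obtain only $2m+2L-1\le n^*(m,L)\le4m+1$. We do not know the exact value in this range.
\end{rem}

\section{Extension to arbitrary kernels and alphabets}

Here the kernel may have zero entries, and it may be periodic or reducible. The \emph{local preservation condition} of \cite{FM} reads
\begin{equation}\tag{LPC}
\omega\in E^s,\quad\mu(\omega)>0,\quad\T_{\hat\omega,v}>0\quad\Longrightarrow\quad\mu(\omega^v)>0 .
\end{equation}

\begin{theo}\label{th:line}
Let $E$ be finite or countable, and let $\mu$ be any Markov law with memory $m$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is invariant on the line;
\item[(ii)] $\Line_{2m+L}\equiv0$;
\item[(iii)] (LPC) holds, and there is a $\mu$-integrable function $W$ on $E^{s-1}$ such that
\[
Z(\omega)=W(\omega\cro{2,s})-W(\omega\cro{1,s-1})\qquad\text{whenever }\mu(\omega)>0 .
\]
\end{enumerate}
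If $E$ is finite, they are also equivalent to
\begin{enumerate}
\item[(iv)] $\Cycle_n\equiv0$ for all $n\ge s$.
\end{enumerate}
For all $m\ge1$ and $L\ge2$, the length in (ii) cannot be replaced by $2m+L-1$, even for finite alphabets and positive kernels.
\end{theo}

When $M$ has zero entries, no fixed cycle can play the role it has in Theorem \ref{th:cycle}, since $w_n$ may vanish identically.

\section{Applications: optimality of the lengths}

In both examples a letter is a finite list of spins with values $\pm1$. We describe the letters by saying at which site each spin is stored. Each move reads and changes spins stored in at most $L$ consecutive sites, so the moves define a JRM with range $L$.

\subsection{Proof of Theorem \ref{th:cycle}(b)}\label{sec:ex1}

Each site $x$ stores a frozen spin $\sigma_x$ and a spin $\varphi_x$. It is also the root of a \emph{wire} $(\xi_1,\dots,\xi_{m+1})$, whose spin $\xi_i$ is stored at $x+\min(i,m)$. Put $\xi_0=\sigma_x$ and $\xi_{m+2}=0$. The wire has weight
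\[
\exp\Big(\tfrac12\sum_{i=1}^{m+1}\xi_i(\xi_{i-1}+f_i\sigma_x)\Big),
\]
and $\xi_i$ flips at rate $\rho_ie^{-\xi_{i-1}\xi_i}$. The positive constants $\rho_i$ and $f_i$ are defined by $\rho_1=1$, $\rho_{i+1}=\rho_i\cosh f_i$, and
\[
\sinh f_1=\tanh1,\qquad
\sinh f_{i+1}=\tanh1\,\tanh f_i\quad(1\le i<m),\qquad
\sinh f_{m+1}=\sinh1\,\tanh f_m .
\]
Each site is also the root of a mirror wire, stored on its left. The product of all these weights defines a positive kernel with memory $m$.

The flips in one wire contribute to $\sum_tZ_t$ the quantity
\[
\sum_{i=1}^{m+1}\rho_i\big(e^{-\xi_i(\xi_{i+1}+f_i\sigma_x)}-e^{-\xi_{i-1}\xi_i}\big).
\]
Expand the exponentials. The recursion for $\rho_i$ cancels the monomials $\xi_i\xi_{i+1}$, $1\le i\le m$, and the recursion for $f_i$ cancels the monomials $\sigma_x\xi_i$. The remaining constant is $0$, because the sum has mean zero under the normalised weight of the wire.

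We now perturb the dynamics. Let $D=m+L-1$. For the wire rooted at $x$, write $v=\xi_m$, $\beta=\xi_{m+1}$, $\varphi=\varphi_{x+D}$ and
\[
H=v\sinh1-\beta\,(\cosh f_{m+1}+\cosh1).
\]
These spins are stored at the two ends of $\cro{x+m,x+D}$, an interval of $L$ sites. Add $\theta\varphi\beta e^{-v\beta}$ to the flip rate of $\beta$, and let $\varphi$ flip at rate $1+\frac\theta2\varphi H$. For small $\theta\neq0$ all the rates are non-negative. The two changes contribute respectively
\[
-\theta\varphi\beta\big(e^{-f_{m+1}\sigma_x\beta}+e^{-v\beta}\big)=\theta\varphi\,(\sigma_x\sinh f_{m+1}+H)
\qquad\text{and}\qquad-\theta\varphi H .
\]
Perturb the mirror wires in the same way, with $-\theta$ in place of $\theta$. On the cycle of length $n\ge s$ we obtain
\[
\sum_{t=1}^nZ_t=\theta\sinh f_{m+1}\sum_{x\in\Z/n\Z}\sigma_x\,(\varphi_{x+D}-\varphi_{x-D}).
\]
This vanishes identically for $n=2D=2m+2L-2$, but not for $n=2D+1$. By Theorem \ref{th:line}, $\mu$ is not invariant on the line. \qed

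\subsection{Proof of the last assertion of Theorem \ref{th:line}}

An \emph{arm} is a Markov process $(v_0,\dots,v_m)\in\{\pm1\}^{m+1}$ with the following moves, each of rate $1$:
\begin{itemize}
\item $v_0$ and $v_1$ are both replaced by one and the same uniform sign;
\item $v_i$ and $v_{i+1}$ are exchanged, for $1\le i<m$;
\item $v_m$ is flipped.
\end{itemize}
This process is irreducible. Let $\pi>0$ be its invariant law. The vector $(v_1,\dots,v_m)$ evolves autonomously with symmetric rates, so it is uniform under $\pi$. The correlations $u_i=\pi(v_0v_i)$ satisfy, for $1\le i\le m$,
\[
(1+2\cdot\mathbf 1_{i=m})\,u_i+\sum_{i'\in\cro{1,m},\ i'=i\pm1}(u_i-u_{i'})=\mathbf 1_{i=1}.
\]
If $u_m=0$, these equations give successively $u_{m-1}=\dots=u_1=0$, and then the equation for $i=1$ fails. Hence $u_m\ne0$.

Attach two arms $v^x$ and $\tilde v^x$ to each $x\in\Z$. Store $v^x_i$ at $x+i$ and $\tilde v^x_i$ at $x+s-1-i$. Under $\mu$, let all the arms be independent with law $\pi$. This is a Markov law with memory $m$ and positive kernel. It is invariant for the generator $G^0$ under which the arms evolve independently.

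Now let $v^x_m$ and $\tilde v^x_m$ flip together at rate $1$, instead of separately. They lie at distance $L-1$, so the range is $L$. If $F_x$ and $\tilde F_x$ denote the two flips, the new generator is $G=G^0+\sum_x(F_x-\mathrm{Id})(\tilde F_x-\mathrm{Id})$. Thus
\[
\int Gf\,d\mu=\sum_x\int(F_x-\mathrm{Id})(\tilde F_x-\mathrm{Id})f\,d\mu .
\]
Suppose that $f$ depends on $s-1$ consecutive sites. For each $x$, it ignores $v^x_0$ or $\tilde v^x_0$, say $v^x_0$. The flip $F_x$ preserves the joint law of all the spins other than $v_0^x$, so the corresponding term vanishes. Hence $\Line_{s-1}\equiv0$. But $f=v^0_0v^0_m\tilde v^0_m\tilde v^0_0$ gives $\int Gf\,d\mu=4u_m^2\neq0$. \qed

\section{Proofs}

\subsection{Proof of the equivalences in Theorem \ref{th:line}}

The function $Z$ is integrable, since $\E|Z_t|\le2\sum_u\mu(u)\To_u$. Under (LPC), every bounded local function $f$ satisfies
\begin{equation}\label{eq:dual}
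\int G_tf\,d\mu=\E[Z_tf].
\end{equation}
To see this, condition on the letters outside $I_t$ and let $\omega=\eta\cro{t+1,t+s}$. The conditional law $p$ of $\eta(I_t)$ is proportional to $u\mapsto\mu(\omega^u)$, and the conditional mean of $G_tf$ is
\[
\sum_vf(\eta^{t,v})\Big(\sum_up(u)\T_{u,v}-p(v)\To_v\Big).
\]
The bracket equals $p(v)Z(\omega^v)$ if $p(v)>0$. By (LPC), it vanishes if $p(v)=0$. This proves \eqref{eq:dual}. In particular, $\E[Z_tf]=0$ if $f$ does not depend on $\eta(I_t)$.

\medskip\noindent$\bullet$ \textbf{Proof of (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).}
The first implication is trivial. Assume (ii). A word of probability zero has no outgoing flow, so it can have no incoming flow. This gives (LPC). Summing over the last letter gives $\Line_{s-1}\equiv0$. For $y\in E^{s-1}$ with $\mu(y)>0$, define the finite sums
\[
W(y)=\sum_{t\le-1}\E\big[Z_t\mid\eta\cro{1,s-1}=y\big],\qquad
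W'(y)=\sum_{t\ge0}\E\big[Z_t\mid\eta\cro{1,s-1}=y\big].
\]
By \eqref{eq:dual}, $\Line_{s-1}\equiv0$ means that $W+W'=0$. By the Markov property, $\Line_s(\omega)=0$ reads
\[
W(\omega\cro{1,s-1})+Z(\omega)+W'(\omega\cro{2,s})=0
\]
when $\mu(\omega)>0$. This is (iii).

\medskip\noindent$\bullet$ \textbf{Proof of (iii) $\Rightarrow$ (i).}
Let $W_t=W(\eta\cro{t+1,t+s-1})$, so that $Z_t=W_{t+1}-W_t$. For a bounded local $f$ and all large $t$, \eqref{eq:dual} gives
\[
\int Gf\,d\mu=\E[f\,(W_t-W_{-t})].
\]
By the ergodic theorem, the Ces\`aro means of $W_t$ and of $W_{-t}$ converge in $L^1$ to the same limit. Hence $\int Gf\,d\mu=0$.

\medskip\noindent$\bullet$ \textbf{Proof of (iii) $\Leftrightarrow$ (iv), for finite $E$.}
Assume (iii). If $w_n(x)>0$, the sum in \eqref{eq:cyc} telescopes. If $w_n(x)=0$, then (LPC) shows that $x$ has no incoming flow. This gives (iv).

Assume (iv). By recurrence, every word of positive probability occurs in a cyclic configuration of positive weight and of length at least $s$. A jump violating (LPC) would then send a positive flow to a configuration of weight zero, so (LPC) holds. Now regard the words of length $s$ with positive probability as the edges of a directed graph on the words of length $s-1$. Every edge lies on a closed path. By \eqref{eq:cyc}, $Z$ sums to zero along every closed path, a short path being repeated if necessary. Hence $Z$ is the gradient of a function $W$. \qed

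\subsection{Proof of Theorem \ref{th:cycle}(a)}\label{sec:proofcycle}

Invariance on the line implies $\Cycle_n\equiv0$ by Theorem \ref{th:line}. For the converse, a JRM with range $L$ can be viewed as one with range $\max(L,m+1)$ without changing the dynamics. We therefore assume
\[
L\ge m+1,\qquad n\ge2m+2L-1,\qquad\Cycle_n\equiv0,
\]
and we put $g=n-s$. Note that $g\ge L-1\ge m$.

\paragraph{Components.}
A function $F$ of finitely many letters has a unique expansion $F=\sum_SF_S$ in which the \emph{component} $F_S$ depends only on $\eta(S)$ and vanishes as soon as one of these letters is $0$. Let $\eta^{(i)}$ be $\eta$ with the letter at site $i$ replaced by $0$. Then
\[
\nabla_iF(\eta):=F(\eta)-F(\eta^{(i)})=\sum_{S\ni i}F_S(\eta).
\]
Consider the formal sum $\Phi=\sum_{t\in\Z}Z_t$. Its differences $\nabla_i\Phi$, and its components $\Phi_S$ for $S\ne\varnothing$, are finite sums. Let $\cS$ be the family of non-empty sets $S$ with $\Phi_S\not\equiv0$. It is translation invariant, and its members have span at most $s$. For $n'\ge s$, on $n'$-periodic configurations,
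\begin{equation}\label{eq:exp}
\sum_{t=1}^{n'}Z_t=n'Z(0,\dots,0)+\sum_{S:\ \min S\in\cro{1,n'}}\Phi_S .
\end{equation}
Taking $n'=n$ and $\eta\equiv0$ gives $Z(0,\dots,0)=0$. If $\cS$ is empty, then $\Cycle_{n'}\equiv0$ for all $n'\ge s$, and Theorem \ref{th:line} concludes. We suppose that $\cS\ne\varnothing$ and derive a contradiction.

A \emph{gap} of a set is the run of sites between two of its consecutive elements. It is \emph{large} if it has at least $g$ sites. The large gaps cut the set into \emph{clusters}. Since $g\ge m$, two elements at distance at most $m$ belong to the same cluster.

Take $n'=n$ in \eqref{eq:exp}. The sets with a given projection on $\Z/n\Z$ together form one component of the left-hand side, and this component is zero. These sets are obtained by opening the cycle in one of the gaps of the projection. Opening it in a gap that is not large gives a set of span greater than $s$, which contributes nothing. Hence:
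\begin{itemize}
\item[(P1)] Every $S\in\cS$ has at least two clusters.
\item[(P2)] Suppose that $X$ and $Y$ have no large gap, $\max X<\min Y$ and $\max Y<\min X+n$. Then $\Phi_{X\cup Y}+\Phi_{Y\cup(X+n)}=0$ on $n$-periodic configurations.
\end{itemize}

If $\eta$ and $\eta'$ differ at finitely many sites, write
\[
\frac{w(\eta')}{w(\eta)}=\prod_t\frac{M(\eta'\cro{t,t+m})}{M(\eta\cro{t,t+m})},
\qquad r_i(\eta)=\frac{w(\eta)}{w(\eta^{(i)})}.
\]
The function $r_i$ depends only on the sites within distance $m$ of $i$. For $i\notin I_t$, \eqref{eq:Z} gives
\begin{equation}\label{eq:diff}
\nabla_iZ_t(\eta)=\sum_{\eta'}\T_{\eta'(I_t),\eta(I_t)}\,
\frac{w(\eta'^{(i)})}{w(\eta^{(i)})}\Big(\frac{r_i(\eta')}{r_i(\eta)}-1\Big),
\end{equation}
where $\eta'$ ranges over the configurations equal to $\eta$ outside $I_t$.

\paragraph{Step 1: a maximum principle.}
Let $m+L<k\le s$, and consider the configurations that vanish outside $\cro{1,k}$. On them, $F=\nabla_1\nabla_k\Phi$ is the sum of the $\Phi_R$ over the sets $R$ with ends $1$ and $k$. Put
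\[
\ell=k-m-L+1,\qquad B_0=\cro{\ell,m+1},\qquad C_0=\cro{k-m,m+L}.
\]
The intervals $B_0$ and $C_0$ are disjoint, because $k\ge2m+2$.

The term $Z_t$ can depend on both sites $1$ and $k$ only if $I_t\subset\cro{\ell,m+L}$. Such a window contains neither $1$ nor $k$. Applying the computation \eqref{eq:diff} twice, we see that $F$ is a combination, with non-negative coefficients, of products
\[
\Big(\frac{r_1(\eta')}{r_1(\eta)}-1\Big)\Big(\frac{r_k(\eta')}{r_k(\eta)}-1\Big),
\]
where $\eta'=\eta$ outside $\cro{\ell,m+L}$. Inside this interval, $r_1$ depends only on $b=\eta(B_0)$, and $r_k$ only on $c=\eta(C_0)$.

Fix the letters outside $B_0\cup C_0$. Let $b^+$ minimise and $b^-$ maximise $r_1$, and define $c^\pm$ in the same way from $r_k$. We can choose $b^\pm$ as functions of the letters to the left of $B_0$, and $c^\pm$ as functions of the letters to the right of $C_0$. Then
\[
F(b^+,c^+)\ge0,\qquad F(b^-,c^-)\ge0,\qquad F(b^+,c^-)\le0,\qquad F(b^-,c^+)\le0 .
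\]
Suppose that no member of $\cS$ with ends $1$ and $k$ meets both $B_0$ and $C_0$. Then $F$ is a function of $b$ plus a function of $c$. The first two numbers above have the same sum as the last two, so all four vanish. Consequently
\begin{equation}\label{eq:split}
F(b,c)=\big[F(b,c)-F(b^+,c)\big]+\big[F(b,c)-F(b,c^+)\big].
\end{equation}

We shall also use the following fact and its mirror image.
\begin{itemize}
\item[(P3)] If $R\in\cS$ has ends $1$ and $k$ and meets $B_0$, then it has exactly two clusters, and the first one contains $R\cap B_0$.
\end{itemize}
Indeed, the sites of $B_0$ are within distance $m$ of $1$. Two large gaps to the right of such a site would force $k-\ell\ge2g+2\ge2L$, whereas $k-\ell=m+L-1$.

\paragraph{Step 2: choice of an extremal set.}
Some member of $\cS$ has exactly two clusters. Otherwise, take $S\in\cS$ with ends $1$ and $k$. It has two large gaps, so $k\ge2g+3>m+L$. By (P3), $F$ depends neither on $b$ nor on $c$. Then \eqref{eq:split} gives $F=0$, which contradicts $S\in\cS$.

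Let $j$ be the maximum of $\min(|X|,|Y|)$ over the members $X\cup Y$ of $\cS$ with exactly two clusters $X$ and $Y$. Since $|X|+|Y|\le s-g\le2m+1$, we have $j\le m$. Among the sets attaining this maximum, choose one, $S=X\cup Y$, with the largest span $k$. Translate it so that its ends are $1\in X$ and $k\in Y$. By (P2), the set $Y\cup(X+n)$ also belongs to $\cS$ and attains the maximum. Comparing spans gives
\begin{equation}\label{eq:span}
n+|X|+|Y|-k\le k\le s .
\end{equation}
It follows that $k\ge m+L+j$, that is, $\ell\ge j+1$. By (P3), a member of $\cS$ with ends $1$ and $k$ that meets both $B_0$ and $C_0$ would have two clusters, each of span at least $\ell>j$. There is no such member, so \eqref{eq:split} holds.

We claim that, after a reflection if necessary, $S$ can be chosen so that
\begin{equation}\label{eq:choice}
|X|\ge\ell\qquad\text{and}\qquad|Y|=j .
\end{equation}
This is clear if one of the two clusters has span at least $\ell$. Otherwise, $u=\max X$ lies to the left of $B_0$, and $v=\min Y$ lies to the right of $C_0$. Since $S\in\cS$, we have $\nabla_u\nabla_vF\not\equiv0$.

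In \eqref{eq:split}, $b^+$ does not depend on $\eta_v$, and $c^+$ does not depend on $\eta_u$. So $\nabla_v$ kills the first bracket unless $\nabla_vF$ depends on $b$, and $\nabla_u$ kills the second unless $\nabla_uF$ depends on $c$. Up to reflection, $\nabla_vF$ depends on $b$. Thus some $R\in\cS$ with ends $1$ and $k$ contains $v$ and meets $B_0$.

By (P3), $R$ has two clusters, and the first has span at least $\ell>j$. The second contains $v$, since $k-v<m$. Its span is therefore at least $j$, and hence exactly $j$. Replacing $S$ by $R$ proves the claim. Inequality \eqref{eq:span} remains valid for this new $S$.

\paragraph{Step 3: reading the cycle in both directions.}
Put $y=\min Y=k-j+1$ and $h=k-j+m+L-n$. Define
\[
A=\cro{\ell-m,h},\qquad B=\cro{\ell,h+m},\qquad J=\cro{\ell-m,h+m},\qquad C=\cro{k-m,k-\ell+h}.
\]
From \eqref{eq:span} and \eqref{eq:choice} we get $1\in A$ and $\max X\in B$, so that $X\subset J$. Moreover,
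\[
\ell-h=n+j+1-2m-2L\ge j,\qquad k-h=n+j-m-L>2m .
\]
Hence $A$ and $B$ are disjoint and have at most $m$ sites each. Also, $J$, $C$ and $\cro{y,k}$ are disjoint and appear in this order.

Call a subset of $J$ \emph{solid} if it meets both $A$ and $B$ and has no large gap. The set $X$ is solid. Any subset of $J$ containing a site of $A$ and a site of $B$ at distance at most $m$ is also solid.

Once the word between $A$ and $B$ is fixed, a function on $E^J$ becomes a function of $a=\eta(A)$ and $b=\eta(B)$. We use the terminology of Section \ref{sec:annexe} for such functions, relative to the matrix
\begin{equation}\label{eq:N}
N_{ab}=\prod_{t\in A}M(\eta\cro{t,t+m}).
\end{equation}
This is the product of the factors that meet both $A$ and $B$. By the last observation on solid sets, a function whose components on solid sets all vanish is \emph{loose}.

Given words $z$ on $\cro{y,k}$ and $c$ on $C$, let $\Psi_{z,c}$ be $\nabla_k\Phi$ regarded as a function of $\eta(J)$, with the letter $0$ at all remaining sites. Its component on a solid set $X'$ does not depend on $c$. Indeed, a set $R\in\cS$ contributing to this component contains $k$, satisfies $R\cap J=X'$, and has $R\setminus J\subset\cro{k-m,k}$. By (P1), its clusters are $X'$ and $R\setminus J$. If $R$ met $C$, both clusters would have span at least $\ell-h+1>j$, contradicting the definition of $j$.The term $Z_t$ can depend on both $a$ and $\eta_k$ only if $I_t\subset\cro{\ell,k-\ell+h}$. For such a window, the summand in \eqref{eq:diff} with $i=k$ depends on $a$ only through a factor $N_{ab'}/N_{ab}$, where $b'=\eta'(B)$. Inside the window, $r_k$ depends only on sites of $C$. Choose $c^+(z)$ to minimise and $c^-(z)$ to maximise $r_k$. These choices do not involve $\eta(J)$. We obtain
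\[
\Psi_{z,c^\pm(z)}=\pm K_{V^\pm}+(\text{a function of }b),\qquad V^\pm\ge0,
\]
with $K_V$ as in \eqref{eq:KV}. The difference of these two functions has no solid component, so $K_{V^++V^-}$ is loose. By Lemma \ref{lem:one}, it does not depend on $a$. Hence $\Psi_{z,c^+(z)}$ is \emph{column-flat}.

Let $z^\circ$ be $z$ with its letter at $y$ replaced by $0$. The function
\[
K=\Psi_{z,c^+(z)}-\Psi_{z^\circ,c^+(z^\circ)}
\]
is column-flat. Its component on a solid set $X'$ is $\sum_{Y'}\Phi_{X'\cup Y'}$, where $Y'$ ranges over the subsets of $\cro{y,k}$ containing $y$ and $k$, and the letters on $Y'$ are given by $z$. This includes the case $j=1$, in which the second term of $K$ is zero.

The reflection $t\mapsto y+k-t$ exchanges $y$ and $k$, and maps $A$ onto $B+n$ and $B$ onto $A+n$. The mirror construction therefore gives a function $K'$ of the word on $J+n$, which we identify with the word on $J$. It is \emph{row-flat} for the same matrix $N$, and its component on a solid set $X'$ is $\sum_{Y'}\Phi_{Y'\cup(X'+n)}$.

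Since $j\le m$, the sets $Y'$ have no large gap. By (P2), $K+K'$ has no solid component, so it is loose. Lemma \ref{lem:two} now shows that $K$ does not depend on $a$. This holds for every $z$ and every word between $A$ and $B$. The component of $K$ on $X$ is therefore zero, that is, $\sum_{Y'}\Phi_{X\cup Y'}\equiv0$. By uniqueness of the expansion, $\Phi_S\equiv0$. This contradicts $S\in\cS$. \qed

\section{Annexe: two lemmas on positive matrices}\label{sec:annexe}

Let $A$, $B$ and $N$ be as in \eqref{eq:N}, the word between $A$ and $B$ being fixed. A row of a positive matrix is \emph{extreme} if it spans an extreme ray of the cone generated by the rows. Every row is a non-negative combination of extreme rows. The same applies to columns.

For a real matrix $V$ indexed by $E^B$, put
\begin{equation}\label{eq:KV}
K_V(a,b)=\sum_{b'}V_{b'b}\frac{N_{ab'}}{N_{ab}} .
\end{equation}

\begin{defi}
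A function $\tau(a,b)$ is \emph{loose} if $\nabla_i\nabla_q\tau\equiv0$ for all $i\in A$ and $q\in B$ with $q-i\le m$.

A function is \emph{column-flat} if it equals $K_V$, where the support of $V$ is contained in that of a matrix $V^0\ge0$ for which $K_{V^0}$ does not depend on $a$. \emph{Row-flat} functions are defined by exchanging rows and columns.
\end{defi}

The column-flat functions form a vector space containing all functions of $b$. A column-flat function $K$ has the following two properties, and row-flat functions have their transposes.
\begin{itemize}
\item[(F1)] If $K(\cdot,b)$ is constant on the extreme rows, then it is constant.

Indeed, for any constant $\gamma$, the quantity $N_{ab}(K(a,b)-\gamma)$ is a linear form in the row $N_{a\cdot}$.
\item[(F2)] If $b$ is an extreme column of the restriction of $N$ to a set $\mathcal R$ of rows, then $K(\cdot,b)$ is constant on $\mathcal R$.

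Indeed, $\sum_{b'}V^0_{b'b}N_{\cdot b'}$ is a multiple of $N_{\cdot b}$. By extremality, every column $b'$ with $V^0_{b'b}>0$ is proportional to the column $b$ on $\mathcal R$.
\end{itemize}

\begin{lem}\label{lem:one}
If $V\ge0$ and $K_V$ is loose, then $K_V$ does not depend on $a$.
\end{lem}

\begin{proof}
Fix $a$ and $i\in A$, and put $r(b)=N_{ab}/N_{a^{(i)}b}$. Then
\[
\nabla_iK_V(a,b)=\sum_{b'}V_{b'b}\frac{N_{a^{(i)}b'}}{N_{ab}}\big(r(b')-r(b)\big).
\]
The function $r$ depends only on the letters of $b$ at sites $q\le i+m$. By looseness, the left-hand side does not depend on these letters. Choosing them to minimise $r$ shows that it is non-negative. Choosing them to maximise $r$ shows that it is non-positive.
\end{proof}

\begin{lem}\label{lem:two}
If $K$ is column-flat, $K'$ is row-flat and $K+K'$ is loose, then $K$ does not depend on $a$.
\end{lem}

\begin{proof}
By (F2), we may subtract a function of $b$ from $K$ and a function of $a$ from $K'$ so that $K$ vanishes on the extreme columns and $K'$ on the extreme rows. The sum $\tau=K+K'$ is still loose, and $\tau(a,b)=0$ when both $a$ and $b$ are extreme. From (F1) we get:
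\begin{itemize}
\item[$(*)$] If $\tau(\cdot,b)$ is constant on the extreme rows, then $K(\cdot,b)$ is constant. If $\tau(a,\cdot)$ is constant on the extreme columns, then $K'(a,\cdot)$ is constant.
\end{itemize}
If $\tau$ is a function of $a$ plus a function of $b$, then $\tau(\cdot,b)$ is constant on the extreme rows for every $b$, and $(*)$ concludes.

Otherwise, let $q$ be the first site of $B$ such that $\nabla_q\tau$ depends on $a$. Write $b=(b_1,b_2)$, where $b_1$ consists of the letters at sites smaller than $q$. Write $a=(a_1,a_2)$, where $a_1$ consists of the letters at sites smaller than $q-m$. Then:
\begin{itemize}
\item[(1)] $\tau(a,b)-\tau(\tilde a,b)$ does not depend on $b_1$, by the choice of $q$;
\item[(2)] $\nabla_q\tau$ does not depend on $a_2$, by looseness;
\item[(3)] $N_{ab}=N^1(a,b_1)\,N^2(a_2,b)$, by splitting the product \eqref{eq:N} according to whether $t<q-m$.
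\end{itemize}

Fix any $b_1^*$. On the columns with $b_1=b_1^*$, rows with the same $a_2$ are proportional, by (3). So there is $a_2^*$ such that all the rows in $\mathcal R=\{a:a_2=a_2^*\}$ are extreme for this restriction of $N$. By (F2), for $a\in\mathcal R$ the function $K'(a,\cdot)$ takes a single value $f(a)$ on these columns.

Let $a^0$ be an extreme row of $N$, let $b=(b_1,b_2)$ be an extreme column of $N$, and put $b^*=(b_1^*,b_2)$. By (1), $\tau(\cdot,b^*)$ is constant on the extreme rows, so $K(\cdot,b^*)$ is constant by $(*)$. For $a\in\mathcal R$ we obtain
\[
\tau(a,b)=\tau(a,b)-\tau(a^0,b)=\tau(a,b^*)-\tau(a^0,b^*)=K'(a,b^*)=f(a).
\]
Applying $(*)$ again gives $K'(a,b)=f(a)$ for all $a\in\mathcal R$ and all $b$.

On the rows of $\mathcal R$, columns with the same $b_1$ are proportional, again by (3). So there is $b_1^{**}$ such that all the columns with $b_1=b_1^{**}$ are extreme for the restriction of $N$ to $\mathcal R$. For these columns, $K(\cdot,b)$ is constant on $\mathcal R$ by (F2). Hence
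\[
\tau(a,b)-\tau(\tilde a,b)=f(a)-f(\tilde a),\qquad a,\tilde a\in\mathcal R .
\]
By (1), this identity extends to all $b$. Thus $\nabla_q\tau(\cdot,b)$ is constant on $\mathcal R$, and by (2) it is constant on all rows. This contradicts the choice of $q$.
\end{proof}

\end{document}
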